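\documentclass[12pt]{article}
\usepackage{latexsym,amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem*{maintheorem}{Main Theorem}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\add}{\mathop{\rm add}}
\newcommand{\supp}{\mathop{\rm supp}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\forces}{\Vdash}

\begin{document}

\title{Indestructible supercompactness with level-by-level
disagreement at every smaller measurable cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Below a Laver indestructible supercompact cardinal $\kappa$, must there be a
measurable cardinal whose degrees of strong compactness and supercompactness
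coincide? This is known to be so when there is a measurable cardinal above
$\kappa$. We prove that there is no other obstacle. Any supercompact cardinal
with no measurable above it can be made fully indestructible in such a way that
every smaller measurable cardinal is strongly compact far beyond its degree of
supercompactness. In particular, indestructibility together with level-by-level
inequivalence is equiconsistent with one supercompact cardinal.
\end{abstract}

The measurable cardinals below a supercompact cardinal can exhibit two opposite
kinds of uniform behavior. In the model of Apter and Shelah \cite{AS}, their
regular degrees of strong compactness and of supercompactness agree, apart from
the exceptions found by Menas. At the other extreme lies Apter's {\it
level-by-level inequivalence} \cite{A02}, the assertion that every measurable
cardinal $\delta$ which is not supercompact is, for some $\eta$,
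$\eta$-strongly compact but not $\eta$-supercompact.

Neither extreme combines easily with Laver indestructibility \cite{Laver}. An
indestructible supercompact cardinal $\kappa$ reflects every local configuration
that can be created by ${<}\kappa$-directed closed forcing, so a uniform pattern
below $\kappa$ constrains all such forcing at once. Apter and Hamkins \cite{AH}
discovered this difficulty for level-by-level agreement, and Apter \cite{A07}
found it for inequivalence. This article concerns the second case.

\begin{question}\label{Q}
Is level-by-level inequivalence consistent with a fully indestructible
supercompact cardinal?
\end{question}

The closest earlier result known to us is that of Apter \cite{A13}. Starting from
a cardinal that is supercompact up to an inaccessible, he obtains inequivalence
together with a supercompact cardinal whose strong compactness is indestructible
but whose supercompactness is not. We answer Question \ref{Q} affirmatively. The
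hypothesis we use is optimal, and the disagreement we obtain is much wider than
the question requires. We do not treat here the question of \cite{AH} about
agreement, and our results do not bear on whether strong compactness and
supercompactness are equiconsistent.

\begin{maintheorem}
Let $\kappa$ be supercompact.
\begin{enumerate}
\item {\rm (Apter)} If $\kappa$ is indestructible and level-by-level
inequivalence holds, then no cardinal above $\kappa$ is measurable.
\item If no cardinal above $\kappa$ is measurable, then some forcing of size
$\kappa$ makes $\kappa$ indestructibly supercompact and produces level-by-level
inequivalence. Indeed, in the extension, for every measurable $\delta<\kappa$
there is a beth fixed point $\beta>\delta$ such that $\delta$ is
${<}\beta$-strongly compact but not ${<}\beta$-supercompact.
\item If there is also a proper class of inaccessible cardinals, then one can
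take each such $\beta$ to be inaccessible, with $V_\beta$ satisfying that
$\delta$ is the least strongly compact cardinal, is indestructibly strongly
compact, and is not supercompact.
\end{enumerate}
\end{maintheorem}

Each part has its own section. The first is known and is included to show that
the second is sharp.

The construction builds on that of Apter and Gitik \cite{AG}, who interleave the
Laver preparation with Prikry forcing in order to make the least measurable
cardinal indestructibly strongly compact. They singularize every stage that
remains measurable. We spare those stages at which strong compactness already
outruns supercompactness. The strong compactness of $\kappa$ is then
indestructible for their reasons. If some directed closed forcing destroyed the
supercompactness of $\kappa$, then $\kappa$ would itself be a spared stage in the
target of a suitable embedding, and this would make $\kappa$ supercompact after
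all. The idea of letting the forcing at a stage depend on how much of the large
cardinal survives there comes from \cite{AG}, \cite{AYLI} and \cite{UI}.

Let us fix terminology. A property of $\kappa$ is {\it indestructible} if it holds
after every ${<}\kappa$-directed closed set forcing, including trivial forcing. We
say that $\delta$ is {\it discordant at} $\beta$ if
\begin{enumerate}
\item[(i)] $\beta>\delta$ is a beth fixed point,
\item[(ii)] $\delta$ is $\eta$-strongly compact for every $\eta\in[\delta,\beta)$,
but fails to be $\eta$-supercompact for some such $\eta$, and
\item[(iii)] no uncountable cardinal below $\delta$ is $\delta$-strongly compact.
\end{enumerate}
Whether this holds depends only on $V_\beta$. We call $\delta$ {\it discordant} if
it is discordant at some $\beta$. Clause (iii) is there because the definition of
agreement in \cite{AH} disregards, at degree $\eta$, the measurable limits of
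$\eta$-strongly compact cardinals.

\begin{observation}\label{obs}
If every measurable cardinal that is not supercompact is discordant, then
level-by-level inequivalence holds, and each such cardinal violates level-by-level
agreement in the sense of \cite{AH}.
\end{observation}

\begin{proof}
Let $\delta$ be discordant at $\beta$. By (ii), it is $\eta$-strongly compact but
not $\eta$-supercompact for all sufficiently large regular $\eta<\beta$. By (iii),
it is not a limit of $\eta$-strongly compact cardinals.
\end{proof}

A forcing of {\it Prikry type} is a poset with a second ordering
${\leq^*}\subseteq{\leq}$, called direct extension, such that for each sentence of
the forcing language, every condition has a direct extension deciding it. It is
{\it weakly ${<}\gamma$-closed} if $\leq^*$-descending sequences of length less
than $\gamma$ have $\leq^*$-lower bounds. Such a forcing adds no bounded subsets
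of $\gamma$. Prikry forcing at $\gamma$ is an example, and so is any
${<}\gamma$-closed poset with ${\leq^*}={\leq}$. Both properties pass to two-step
iterations, with direct extension defined coordinatewise.

We use Gitik's Easton support iteration of such forcings \cite[\S6.3]{Gitik}, as in
\cite{AG}. The support of a condition is bounded below each inaccessible cardinal.
One has $p\leq q$ when $\supp q\subseteq\supp p$, when
$p\rest\gamma\forces p(\gamma)\leq q(\gamma)$ for all $\gamma\in\supp q$, and when
$p\rest\gamma\forces p(\gamma)\leq^*q(\gamma)$ for all but finitely many
$\gamma\in\supp q$. If there are no exceptions, then $p\leq^*q$. We need the
following published facts.
\begin{enumerate}
\item[(A)] (Gitik \cite{Gitik}) Suppose that in such an iteration every nontrivial
stage $\gamma$ is inaccessible, that $\P_\beta\in V_\gamma$ for all
$\beta<\gamma$, and that the stage $\gamma$ forcing is of Prikry type and weakly
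${<}\gamma$-closed. Then the iteration is of Prikry type. Moreover it factors at
any stage $\gamma$ as $\P_{\gamma+1}$ followed by a forcing of Prikry type that is
weakly ${<}\gamma'$-closed, where $\gamma'$ is the next nontrivial stage.
\item[(B)] (Laver \cite{Laver}) If $\kappa$ is supercompact, there is
$\ell:\kappa\to V_\kappa$ such that for every $x$ and every cardinal
$\lambda\geq\kappa$ with $x\in H_{\lambda^+}$, some $\lambda$-supercompactness
embedding $j:V\to M$ with critical point $\kappa$ has $j(\ell)(\kappa)=x$.
\item[(C)] (Unger \cite{Unger}) If $\kappa$ is regular and $\P\times\P$ is
$\kappa$-c.c., then $V\subseteq V^{\P}$ has the $\kappa$-approximation property.
\item[(D)] (Hamkins \cite{Approx}) If $V\subseteq W$ has the
$\kappa$-approximation and $\kappa$-cover properties, then every cardinal above
$\kappa$ that is measurable in $W$ is measurable in $V$.
\end{enumerate}
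Here $V\subseteq W$ has the {\it $\kappa$-cover property} if each set of ordinals in
$W$ of size less than $\kappa$ is contained in such a set in $V$. It has the {\it
$\kappa$-approximation property} if a set of ordinals $A\in W$ belongs to $V$
whenever $A\cap x\in V$ for all $x\in V$ of size less than $\kappa$. We also use
the theorem of L\'evy and Solovay \cite{LS} that forcing of size less than $\delta$
neither creates nor destroys the measurability of $\delta$.

\section{A necessary restriction}

The following result is due to Apter (see \cite{A13}). Its proof is the reflection
argument of \cite{AH}.

\begin{theorem}\label{No}
If $\kappa$ is indestructibly supercompact and some $\lambda>\kappa$ is measurable,
then there is a measurable $\delta<\kappa$ that is not $\delta^+$-strongly compact.
In particular, level-by-level inequivalence fails.
\end{theorem}

\begin{proof}
Force with $\add(\kappa,1)*\add(\lambda^+,1)$, adding a Cohen subset first to
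$\kappa$ and then to $\lambda^+$. The first factor is small relative to $\lambda$
and the second adds no subsets of $\lambda$, so $\lambda$ remains measurable.
Hamkins and Shelah \cite{HS} show that after nontrivial forcing of size less than
$\lambda$, adding a Cohen subset to a regular $\theta\geq\lambda$ destroys the
$\theta$-strong compactness of $\lambda$. So the extension satisfies the
$\Sigma_2$ statement that some measurable $\delta$ is not $\delta^+$-strongly
compact. Since $\kappa$ is still supercompact, this statement holds in $V_\kappa$,
which the forcing did not change.
\end{proof}

\section{Indestructibility with disagreement everywhere}

\begin{theorem}\label{Yes}
Suppose that $\kappa$ is supercompact and no larger cardinal is measurable. There
is a $\kappa$-c.c.\ forcing $\P\subseteq V_\kappa$ after which $\kappa$ is
indestructibly supercompact and every other measurable cardinal is discordant.
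\end{theorem}

\begin{proof}
Fix $\ell$ as in (B). We define by recursion a Gitik iteration $\P=\P_\kappa$, its
set of {\it stages}, and an ordinal $\lambda_\gamma\in[\gamma,\kappa)$ for each
stage $\gamma$. An ordinal $\gamma<\kappa$ is a stage if it is inaccessible and
$\lambda_\beta<\gamma$ for all earlier stages $\beta$. Nothing is forced at other
ordinals. At a stage $\gamma$ we force with $\dot\Q_\gamma*\dot\R_\gamma$, defined
as follows.

Call $\gamma$ a {\it Laver stage} if $\ell(\gamma)=\langle\dot\Q,\lambda\rangle$,
where
\begin{itemize}
\item $\lambda>\gamma$ is a singular beth fixed point,
\item $\dot\Q\in V_\lambda$ is a $\P_\gamma$-name for a ${<}\gamma$-directed closed
poset, and
\item $\P_\gamma*\dot\Q$ forces that no cardinal in $(\gamma,\lambda)$ is
measurable.
\end{itemize}
In this case let $\dot\Q_\gamma=\dot\Q$ and $\lambda_\gamma=\lambda$. Otherwise
call $\gamma$ a {\it Cohen stage}, let $\dot\Q_\gamma$ name $\add(\gamma,1)$, and
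let $\lambda_\gamma=\gamma$.

The second factor is defined in the extension by $\P_\gamma*\dot\Q_\gamma$:
\begin{quote}
If $\gamma$ is measurable and is not discordant at any $\beta<\lambda_\gamma$,
then $\R_\gamma$ is Prikry forcing for some normal measure on $\gamma$. Otherwise
$\R_\gamma$ is trivial.
\end{quote}

Using names of small rank, we have $\P_\beta\in V_\gamma$ whenever $\beta<\gamma$
and $\gamma$ is either a stage or $\kappa$. Thus (A) applies and
$\P\subseteq V_\kappa$. Since $\kappa$ is Mahlo, the stages form a stationary set.

The poset $\P$ is $\kappa$-Knaster. To see this, let $p_\mu$ be a condition for
each stage $\mu$. Each $p_\mu\rest\mu$ has support bounded in $\mu$, so by Fodor's
lemma this restriction is constant on a stationary set. Thin that set to an
unbounded one on which $\mu<\mu'$ implies $\supp p_\mu\subseteq\mu'$. The remaining
conditions are pairwise compatible. It follows that $\P\times\P$ is $\kappa$-c.c.

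In the next four lemmas, $\dot\Q$ is an arbitrary $\P$-name for a
${<}\kappa$-directed closed poset, and $G*g\subseteq\P*\dot\Q$ is $V$-generic. The
first lemma will ensure that the last requirement on Laver stages does not exclude
$\dot\Q$.

\begin{sublemma}\label{nonew}
No cardinal above $\kappa$ is measurable in $V[G*g]$.
\end{sublemma}

\begin{proof}
By (D), it suffices to check that $V\subseteq V[G*g]$ has the $\kappa$-cover and
$\kappa$-approximation properties. The first holds because $\P$ is $\kappa$-c.c.\
and $\Q$ adds no sequences of length less than $\kappa$. For the second we give a
direct argument of a familiar kind (compare \cite{Approx} and \cite{Usuba}).

Let $f:\theta\to2$ be a function in $V[G*g]$ whose restrictions to ground model sets
of size less than $\kappa$ all lie in $V$. By (C), it is enough to show that
$f\in V[G]$. Suppose instead that $\langle p_0,\dot q_0\rangle$ forces that
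$\dot f$ has this property and is not in $V[\dot G]$.

Cohen stages are unbounded in $\kappa$, as one sees by taking
$j(\ell)(\kappa)=\emptyset$. For $\xi<\kappa$ we choose increasing Cohen stages
$\gamma_\xi$, names $\dot\alpha_\xi$ for ordinals, and names $\dot q_\xi$ that
$p_0$ forces to be descending in $\dot\Q$. At limits we use the closure of
$\dot\Q$. Given $\dot q_\xi$, choose a $\P$-name $\dot\alpha_\xi$ such that $p_0$
forces that $\dot q_\xi$ does not decide $\dot f(\dot\alpha_\xi)$. By the chain
condition, the value of $\dot\alpha_\xi$ is decided by a maximal antichain below
$p_0$ of size less than $\kappa$. Let $\gamma_\xi$ be a Cohen stage above the
earlier ones such that this antichain is contained in $\P_{\gamma_\xi}$, and let
$\dot c_\xi$ name the first bit of the Cohen set added at $\gamma_\xi$. Since both
values of $\dot f(\dot\alpha_\xi)$ are still available, we may choose
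$\dot q_{\xi+1}$, forced by $p_0$ to extend $\dot q_\xi$, so that
$$\langle p_0,\dot q_{\xi+1}\rangle\forces\dot f(\dot\alpha_\xi)=\dot c_\xi.$$

Let $\mu$ be a stage with $\gamma_\xi<\mu$ for all $\xi<\mu$, and let $x$ be the set
of all possible values, below $p_0$, of the $\dot\alpha_\xi$ with $\xi<\mu$. Then
$|x|<\kappa$, so some $\langle p,\dot q\rangle\leq\langle p_0,\dot q_\mu\rangle$
forces $\dot f\rest x=y$ for a particular $y\in V$. Consequently
$p\forces y(\dot\alpha_\xi)=\dot c_\xi$ for every $\xi<\mu$. But $\supp p\cap\mu$
is bounded in $\mu$, so $\gamma_\xi\notin\supp p$ for some $\xi<\mu$. We may
strengthen $p$ below $\gamma_\xi$ to decide $\dot\alpha_\xi$, and then add a
condition at $\gamma_\xi$ that gives $\dot c_\xi$ the value
$1-y(\dot\alpha_\xi)$. This is a contradiction.
\end{proof}

Now let $\lambda>\kappa$ be any singular beth fixed point with
$\dot\Q\in V_\lambda$. Call $j:V\to M$ a {\it $\lambda$-embedding for} $\dot\Q$ if
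it is a $\lambda$-supercompactness embedding with critical point $\kappa$ and
$j(\ell)(\kappa)=\langle\dot\Q,\lambda\rangle$. Such embeddings exist by (B). Since
$|V_\lambda|=\lambda$, we have $j\rest V_\lambda\in M$. The model $M[G*g]$ is closed
under $\lambda$-sequences in $V[G*g]$, and
\begin{equation}\label{agree}
V_\lambda^{M[G*g]}=V_\lambda^{V[G*g]}.
\end{equation}
Lemma \ref{nonew} holds for every generic filter, so $\kappa$ is a Laver stage of
$j(\P)$, with $\lambda_\kappa=\lambda$. The forcing at this stage is
$\dot\Q*\dot\R$, where $\R\in M[G*g]$ is either trivial or a Prikry forcing at
$\kappa$. The next stage of $j(\P)$ is above $\lambda$.

The following lemma is the argument of Apter and Gitik \cite{AG}, together with the
remark that it gives a normal measure when $\R$ is trivial.

\begin{sublemma}\label{measure}
Let $j$ be a $\lambda$-embedding for $\dot\Q$, and let $\eta\in[\kappa,\lambda)$ be
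a cardinal of $V[G*g]$. Then $V[G*g]$ has a $\kappa$-complete fine ultrafilter on
$P_\kappa\eta$, which can be taken normal if\/ $\R$ is trivial. In particular,
$\kappa$ is strongly compact in $V[G*g]$.
\end{sublemma}

\begin{proof}
Factor $j(\P*\dot\Q)$ in $M$ as $\P*\dot\Q*\dot\R*\dot\T$, where $\T$ consists of the
stages of $j(\P)$ beyond $\kappa$ followed by $j(\dot\Q)$. By (A), $\T$ is forced to
be of Prikry type and weakly ${<}\lambda^+$-closed. In this proof, $\forces$ refers
to forcing with $\R*\dot\T$ over $M[G*g]$.

The set of names $\{j(\dot q):\dot q\in V_\lambda\text{ and }\dot q^G\in g\}$ belongs
to $M[G*g]$. Since $j$ fixes every condition in $\P$, these names are forced to
denote a directed subset of $j(\dot\Q)$ of size less than $j(\kappa)$. Let $\dot t_0$
name a condition in $\T$ whose last coordinate is a lower bound for that subset.
Then every generic filter through $\dot t_0$ yields an $M$-generic filter for
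$j(\P*\dot\Q)$ containing $j[G*g]$. Hence, for every formula $\varphi$ and all
$\P*\dot\Q$-names $\vec\tau$,
\begin{equation}\label{transfer}
V[G*g]\models\varphi(\vec\tau^{\,G*g})\quad\text{implies}\quad
\langle 1,\dot t_0\rangle\forces\varphi(j(\vec\tau)).
\end{equation}

Let $s=j[\eta]\in M$. For each $\P*\dot\Q$-name $\dot X\in V_\lambda$, consider the
sentence $s\in j(\dot X)$. There are $\lambda$ many of these sentences, and their
list is in $M$. By the Prikry property and weak closure, there is an $\R$-name
$\dot t$ for a direct extension of $\dot t_0$ that decides them all. Call $r\in\R$
{\it pure} if its stem is empty, counting the only condition of the trivial forcing
as pure. Any family of fewer than $\kappa$ pure conditions in $V[G*g]$ belongs to
$M[G*g]$, and so has a pure lower bound.

Every $X\subseteq P_\kappa\eta$ in $V[G*g]$ has a name $\dot X\in V_\lambda$. Working
in $V[G*g]$, put
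$$X\in U\quad\Longleftrightarrow\quad
\langle r,\dot t\rangle\forces s\in j(\dot X)\text{ for some pure }r.$$
By (\ref{transfer}), this does not depend on the choice of $\dot X$. Since
$|s|<j(\kappa)$ and $j(\alpha)\in s$ for all $\alpha<\eta$, it also follows from
(\ref{transfer}) that $U$ is a proper fine filter. For each $\dot X$, the Prikry
property of $\R$ provides a pure condition that determines which way $\dot t$
decides $s\in j(\dot X)$. So $U$ is an ultrafilter.

Suppose that $\alpha<\kappa$ and $X_i\in U$ for $i<\alpha$. From a name for this
sequence we obtain in $V$ a sequence $\langle\dot X_i:i<\alpha\rangle$ of names in
$V_\lambda$ for its terms, and $j$ sends it to $\langle j(\dot X_i):i<\alpha\rangle$.
A single pure $r$ witnesses $X_i\in U$ for all $i$. By (\ref{transfer}), it also
witnesses $\bigcap_iX_i\in U$. Thus $U$ is $\kappa$-complete.

Finally suppose that $\R$ is trivial, and let $f\in V[G*g]$ satisfy $f(a)\in a$ for
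all nonempty $a\in P_\kappa\eta$. By (\ref{transfer}), $\dot t$ forces
$j(\dot f)(s)\in s$. For each $\alpha<\eta$, it decides whether
$j(\dot f)(s)=j(\alpha)$, because $f^{-1}\{\alpha\}$ has a name in $V_\lambda$. As
$s=j[\eta]$, these decisions cannot all be negative. So some $f^{-1}\{\alpha\}$ is in
$U$, and $U$ is normal.

The last assertion of the lemma follows because $\lambda$ can be arbitrarily large.
\end{proof}

\begin{sublemma}\label{least}
In $V[G*g]$, no uncountable cardinal below $\kappa$ is $\kappa$-strongly compact.
\end{sublemma}

\begin{proof}
Take $j:V\to M$ with $j(\ell)(\kappa)=\emptyset$ and $V_\lambda\subseteq M$ for some
beth fixed point $\lambda>\kappa$. Then $\kappa$ is a Cohen stage of $j(\P)$. By Lemma
\ref{measure}, the forcing $\P*\add(\kappa,1)$ leaves $\kappa$ measurable, and $M$
agrees. Since $\lambda_\kappa=\kappa$, there is no $\beta<\lambda_\kappa$ at which
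$\kappa$ is discordant. So in $M$ it is forced that Prikry forcing occurs at stage
$\kappa$. By reflection, Prikry forcing occurs at unboundedly many stages
$\gamma<\kappa$.

Fix such a $\gamma$, and just before the Prikry forcing let $S$ be the set of ordinals
of cofinality $\gamma$ below $\gamma^+$. This set is stationary and does not reflect.
Prikry forcing is $\gamma^+$-c.c., so afterwards $S$ is a non-reflecting stationary
set of ordinals of cofinality $\omega$. By (A) and the closure of $\Q$, it remains so
in $V[G*g]$. By Solovay's theorem that $\gamma^+$-strong compactness implies
reflection for such sets, no uncountable cardinal below $\gamma$ is
$\gamma^+$-strongly compact there.
\end{proof}

We now apply Lemma \ref{measure} a second time, using its first conclusion to obtain
the hypothesis of its second.

\begin{sublemma}\label{super}
The cardinal $\kappa$ is supercompact in $V[G*g]$.
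\end{sublemma}

\begin{proof}
Suppose that $\kappa$ is not $\eta$-supercompact in $V[G*g]$, and let $\beta>\eta$ be
a beth fixed point there. By Lemmas \ref{measure} and \ref{least}, $\kappa$ is
discordant at $\beta$ in $V[G*g]$. Choose a singular beth fixed point $\lambda>\beta$
of $V$ with $\dot\Q\in V_\lambda$, and a $\lambda$-embedding $j:V\to M$ for $\dot\Q$.
By (\ref{agree}), $\kappa$ is discordant at $\beta$ in $M[G*g]$ as well, and
$\beta<\lambda=\lambda_\kappa$. By the definition of the iteration, $\R$ is therefore
trivial. Lemma \ref{measure} now gives a normal fine measure on $P_\kappa\eta$ in
$V[G*g]$, contrary to the choice of $\eta$.
\end{proof}

Since $\dot\Q$ was arbitrary, $\kappa$ is indestructibly supercompact in $V[G]$. It
remains to examine the other measurable cardinals.

\begin{sublemma}\label{all}
In $V[G]$, every measurable cardinal $\delta\neq\kappa$ is discordant.
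\end{sublemma}

\begin{proof}
By Lemma \ref{nonew}, $\delta<\kappa$. Since $\delta$ is inaccessible in $V$, the
definition of the stages gives a stage $\gamma$ with
$\gamma\leq\delta\leq\lambda_\gamma$. The next stage $\gamma'$ is above
$\lambda_\gamma$ and remains inaccessible in $V[G_{\gamma+1}]$. By (A), the models
$V[G]$ and $V[G_{\gamma+1}]$ have the same sets of rank less than $\gamma'$. So
$\delta$ is measurable in $V[G_{\gamma+1}]$.

Let $W$ be the intermediate extension by $\P_\gamma*\dot\Q_\gamma$. Suppose first that
$\gamma<\delta$. Then $\gamma$ is a Laver stage, and $\delta<\lambda_\gamma$ because
$\lambda_\gamma$ is singular. In $W$, the cardinal $\delta$ is inaccessible and
$|\R_\gamma|\leq2^\gamma<\delta$. By the L\'evy--Solovay theorem, $\delta$ is
measurable in $W$, which the definition of a Laver stage forbids.

So $\delta=\gamma$. Since $\delta$ is regular in $V[G]$, the forcing $\R_\delta$ was
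trivial, and $W=V[G_{\delta+1}]$. But $\delta$ is measurable in $W$. Thus $\R_\delta$
can only have been trivial because $\delta$ is discordant in $W$ at some
$\beta<\lambda_\delta$. As $\beta<\gamma'$, this remains true in $V[G]$.
\end{proof}

This proves Theorem \ref{Yes}.
\end{proof}

Observation \ref{obs} now yields part 2 of the Main Theorem. Combining it with Theorem
\ref{No}, we can say exactly when such a preparation exists.

\begin{corollary}
For a supercompact cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item No cardinal above $\kappa$ is measurable.
\item Some forcing of size at most $\kappa$ makes $\kappa$ indestructibly supercompact
and produces level-by-level inequivalence.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{Yes} gives the forward direction. Conversely, a measurable cardinal above
$\kappa$ would survive any forcing of size $\kappa$, and Theorem \ref{No} would apply
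in the extension.
\end{proof}

\begin{corollary}
The existence of an indestructibly supercompact cardinal together with level-by-level
inequivalence is equiconsistent with the existence of a supercompact cardinal.
\end{corollary}

\begin{proof}
If there is an inaccessible cardinal above the supercompact cardinal, cut the universe
off at the least one. Then apply Theorem \ref{Yes}.
\end{proof}

The inequivalence in our model is itself indestructible. Further ${<}\kappa$-directed
closed forcing preserves $V_\kappa$, keeps $\kappa$ supercompact and, by Lemma
\ref{nonew}, creates no measurable cardinals above $\kappa$. This contrasts with the
last model of \cite{AH}, in which $\kappa$ is indestructible and agreement holds on a
set of measure one for normal measures derived from arbitrarily high degrees of
supercompactness. Indestructibility thus permits agreement almost everywhere, but does
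not imply agreement at even one smaller measurable cardinal.

\section{Widening the disagreement}

The proof used very little about discordance. We may demand of the surviving stages
any local property that $\kappa$ would have if its supercompactness were destroyed.
This lets us make every smaller measurable cardinal look, in a rank initial segment of
the universe, like an indestructible counterexample to the equivalence of strong
compactness and supercompactness.

Let $\psi(\delta)$ assert that $\delta$ is the least strongly compact cardinal, that its
strong compactness is indestructible, and that it is not supercompact.

\begin{theorem}\label{Wide}
Suppose that $\kappa$ is supercompact and no larger cardinal is measurable, and let
$T$ be a finite fragment of {\rm ZFC}. After some forcing of size $\kappa$, the cardinal
$\kappa$ is indestructibly supercompact, and every other measurable cardinal $\delta$
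is discordant at some $\beta$ with $V_\beta\models T+\psi(\delta)$. If there is a proper
class of inaccessible cardinals, we may also require $\beta$ to be inaccessible.
\end{theorem}

\begin{proof}
Repeat the construction of Theorem \ref{Yes}, adding to the definition of ``$\delta$ is
discordant at $\beta$'' the requirement that $V_\beta\models T+\psi(\delta)$ and, for the
last assertion, that $\beta$ is inaccessible. The proofs of Lemmas \ref{nonew},
\ref{measure} and \ref{least} are unaffected. The new definition depends only on
$V_{\beta+1}$, so the proof of Lemma \ref{all} also stands, as does the use of
(\ref{agree}) in Lemma \ref{super}. We need only find the ordinal $\beta$ with which the
proof of Lemma \ref{super} begins.

Suppose, then, that $\kappa$ is not $\eta$-supercompact in $V[G*g]$. A two-step iteration
of ${<}\kappa$-directed closed posets is ${<}\kappa$-directed closed, so by Lemma
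\ref{measure} the strong compactness of $\kappa$ is indestructible in $V[G*g]$. By Lemma
\ref{least}, $\kappa$ is the least strongly compact cardinal there. Hence
$V[G*g]\models T+\psi(\kappa)$, and the reflection theorem provides a beth fixed point
$\beta>\eta$ with $V_\beta^{V[G*g]}\models T+\psi(\kappa)$.

If $V$ has a proper class of inaccessible cardinals, then so does $V[G*g]$, and we let
$\beta$ be one above $\eta$. The failure of $\eta$-supercompactness and the conclusion of
Lemma \ref{least} are both visible in $V_\beta^{V[G*g]}$. After any ${<}\kappa$-directed
closed forcing in this structure, the fine measures on $P_\kappa\theta$ for
$\theta<\beta$ have rank less than $\beta$. So
$V_\beta^{V[G*g]}\models{\rm ZFC}+\psi(\kappa)$, as required.
\end{proof}

This completes the proof of the Main Theorem. The method cannot make the smaller
measurable cardinals fully strongly compact, since by Lemma \ref{least} the later Prikry
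forcing prevents it. We do not know whether this limitation is necessary.

\begin{question}
Can there be an indestructibly supercompact cardinal if every measurable cardinal is
strongly compact?
\end{question}

\end{document}
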